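# Optimal conditions for well-posedness and smoothing of p-evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the one-dimensional smoothing theorem of Arias Junior, Ascanelli and Cappiello to every dimension, with weaker hypotheses and endpoint norms, and show that each of our decay hypotheses is optimal. For time-independent coefficients on the line we find a necessary and sufficient condition, valid for every order, for both $L^2$ well-posedness and smoothing. Such a characterization of well-posedness was known only up to order six.

## 1. Introduction

Let $p\ge2$ be an integer, $q=p-1$ and $D=-i\partial$. On $[0,T]\times\mathbb R^n$ consider
$$Pu:=D_tu+Au=f,\qquad u(0)=g,\qquad A=\sum_{|\alpha|\le p}a_\alpha(t,x)D_x^\alpha .\tag{1.1}$$
We assume $a_\alpha\in C([0,T];\mathcal B^\infty)$, where $\mathcal B^\infty$ is the space of functions bounded with all their derivatives. The principal symbol $a^0=\sum_{|\alpha|=p}a_\alpha\xi^\alpha$ is real.

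### Known results

Arias Junior, Ascanelli and Cappiello [AAC, Theorem 1.1], building on [ABZ], treat $n=1$. They assume $a_p\ge c>0$ and, for some $\sigma>1$,
$$|\operatorname{Im}a_q|\lesssim\langle x\rangle^{-\sigma},\quad |\operatorname{Im}a_j|\lesssim\langle x\rangle^{-j/q}\ (j<q),\quad |\partial_xa_p|\lesssim\langle x\rangle^{-p/q},\quad|\partial_x\operatorname{Re}a_2|\lesssim\langle x\rangle^{-1/q},$$
$$|\operatorname{Im}D_x^\beta a_j|\lesssim\langle x\rangle^{-(j-[\beta/2])/q}\qquad(3\le j\le p,\ [\beta/2]\le j-1).$$
(As printed, the last condition omits $\beta=1$ when $j<p$. We read it as included, since the statement is otherwise false; see the end of §5.) For $s\ge0$ they bound
$$\|u\|_{L^\infty H^s}+\|\langle x\rangle^{-\sigma/2}\langle D\rangle^{s+q/2}u\|_{L^2L^2}+\sum_{j=1}^{q-1}\|\langle x\rangle^{-j/2q}\langle D\rangle^{s+j/2}u\|_{L^2L^2}\tag{1.2}$$
in terms of $\|g\|_{H^s}$ and either $\|f\|_{L^2H^s}$ or $\|\langle x\rangle^{\sigma/2}\langle D\rangle^{s-q/2}f\|_{L^2L^2}$. They leave the case $n\ge2$ open.

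In higher dimensions, Chihara [C] treats every order, but imposes one decay rate on the whole subprincipal symbol. Federico and Tramontana [FT] treat $p=2,3$ under smallness assumptions. For $p=2$ see Doi [D], and see Marzuola, Metcalfe and Tataru [MMT] for endpoint norms of the kind used below.

Now let $n=1$ and $a_p=1$, with time-independent coefficients. Then $L^2$ well-posedness in both time directions has been characterized for $p=2$ by Takeuchi and Mizohata (see [Mi]), for $p=3,4$ by Tarama and Mizuhara [T1, Mz, T2], and for $p=5,6$ by Kim [K]. Tarama [T2] gave necessary conditions for all $p$. To my knowledge no characterization was known for $p\ge7$. For the forward problem with $p=3$, see Akhunov [A].

### New results

Unless stated otherwise, $\lambda,\mu,\nu,R$ range over $\{1,2,4,\dots\}$. Let $\Delta_\lambda=\varphi_\lambda(D)$ be a Littlewood–Paley partition of unity, and let $\Omega_R=[0,T]\times\{R\le\langle x\rangle<2R\}$. Put
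$$\|v\|_{LE}=\sup_RR^{-1/2}\|v\|_{L^2(\Omega_R)},\qquad\|v\|_{LE^*}=\sum_RR^{1/2}\|v\|_{L^2(\Omega_R)},$$
$$\|v\|^2_{B^s(Z)}=\sum_\lambda\lambda^{2s}\|\Delta_\lambda v\|_Z^2 .$$
For $1\le j\le q$ define
$$\omega_j(r)=\sup\big\{|\operatorname{Im}a_\alpha|+|\nabla_x\operatorname{Re}a_\beta|:\ |\alpha|=j,\ |\beta|=j+1,\ t\in[0,T],\ |x|\ge r\big\}.$$
Our hypotheses are the following.

* **(N)** $|\nabla_\xi a^0|\ge c|\xi|^q$, and for each fixed $t$ no forward bicharacteristic of $a^0(t,\cdot,\cdot)$ in $\xi\ne0$ has bounded $x$-projection.
* **(D)** $\omega_q\in L^1(0,\infty)$, and $\omega_j(r)\lesssim r^{-j/q}$ for $1\le j<q$.

For $n=1$, (N) just says $|a_p|\gtrsim1$. For $n\ge2$, ellipticity is not required.

**Theorem 1.** *Let $n\ge1$ and $s\in\mathbb R$, and assume (N) and (D). Whenever $f=f_1+f_2$ and the right side below is finite, (1.1) has a unique solution $u\in C([0,T];H^s)$, and*
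$$\|u\|_{L^\infty H^s}+\|u\|_{B^{s+q/2}(LE)}\le C\big(\|g\|_{H^s}+\|f_1\|_{L^1H^s}+\|f_2\|_{B^{s-q/2}(LE^*)}\big).\tag{1.3}$$
*The same holds, with the same constant, on every subinterval of $[0,T]$.*

This improves [AAC] even for $n=1$. No decay is assumed for derivatives of $\operatorname{Im}a_j$, or for any derivative of order two or more. The exponent required of $\partial_x\operatorname{Re}a_j$, $3\le j\le q$, drops from $j/q$ to $(j-1)/q$. Any decreasing integrable majorant is allowed for $\partial_xa_p$ and $\operatorname{Im}a_q$. Finally, (1.3) implies the bounds for (1.2) for all $\sigma>1$ at once (§2).

Next let $n=1$ and $a_p\ge c>0$, with coefficients independent of $t$. No decay is assumed. Put $Y(x)=\int_0^xa_p^{-1/p}$. There is a unique expression
$$k(x,\zeta)=Y'(x)\zeta+\sum_{j=0}^{p-2}k_j(x)\zeta^{-j}$$
such that
$$r(x,\zeta):=e^{-i\int k}Ae^{i\int k}-\zeta^p=\sum_ja_j(D+k)^j1-\zeta^p=O(1)\quad(\zeta\to\infty).\tag{1.4}$$
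Indeed, the coefficient of $\zeta^{q-j}$ in $r$ is $pk_j/Y'$ plus a differential polynomial in the $a_i$, $Y'$ and $k_0,\dots,k_{j-1}$. This determines $k_j\in\mathcal B^\infty$ recursively.

**Theorem 2.** *In this setting the following are equivalent, for every $p\ge2$.*

1. *For $f=0$ and every $g\in L^2$, (1.1) has a unique solution in $C([0,T];L^2)$.*
2. *There is a constant $C$ such that*
$$\operatorname{Im}\int_y^{y+t\xi^q}k(x,\xi)\,dx\ge-C\qquad(y,\xi\in\mathbb R,\ |\xi|\ge1,\ 0\le t\le1).\tag{M}$$
3. *For all $s\in\mathbb R$, (1.1) is uniquely solvable in $C([0,T];H^s)$, with*
$$\|u\|_{L^\infty H^s}+\|u\|_{B^{s+q/2}(L^\infty_xL^2_t)}\lesssim\|g\|_{H^s}+\|f_1\|_{L^1H^s}+\|f_2\|_{B^{s-q/2}(L^1_xL^2_t)}.\tag{1.5}$$

*Moreover, the problem is $L^2$ well-posed in both time directions if and only if*
$$\Big|\int_x^y\operatorname{Im}k_j\Big|\lesssim(1+|x-y|)^{j/q}\qquad(0\le j\le p-2).\tag{1.6}$$

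Estimate (1.5) is a dyadic form of the sharp constant-coefficient estimates of Kenig, Ponce and Vega [KPV], and it implies (1.3). So for time-independent coefficients, (M) is necessary and sufficient for the conclusion of [AAC].

**Theorem 3.** *Let $n=1$ and $1\le j\le q$. Let $\omega:[0,\infty)\to(0,1]$ be any nonincreasing function that violates the condition imposed on $\omega_j$ in (D). Then the conclusion of Theorem 1, with $s=0$, fails for some operator of each of the following forms, with $b$ real:*

* *(a) $A=D^p+ib(x)D^j$, with $b\in\mathcal B^\infty$ and $|b|\le\omega(|x|)$;*
* *(b) $A=D^p+b(t,x)D^{j+1}$, with $b\in C([0,T];\mathcal B^\infty)$, $|b|\le\frac12$ and $|\partial_xb|\le\omega(|x|)$.*

The proof of Theorem 1 uses Doi's escape function method [D]. Interpolation and a square root construction replace the iterated sharp Gårding inequality of [AAC]. Sufficiency in Theorem 2 comes from a WKB construction of the resolvent and an induction on scales. Necessity is a one-sided version of the iterated wave packet argument of [T2, K].

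## 2. Preliminaries

We write $S^m=S^m_{1,0}$ and use the standard calculus of [H, Chapter 18]. Symbol estimates are uniform in $t$.

Let $Z$ be one of $L^2_x$, $L^\infty_tL^2_x$, $LE$, $LE^*$, $L^\infty_xL^2_t$, $L^1_xL^2_t$. If $Q(t)$ is bounded in $\operatorname{Op}S^m$, then for every $N$
$$\|\Delta_\lambda Q\Delta_\mu v\|_Z\lesssim\mu^m\min(\lambda/\mu,\mu/\lambda)^N\|\Delta_\mu v\|_Z.\tag{2.1}$$
Indeed, with $\tilde\Delta_\mu$ a fattened projection, the kernel of $\Delta_\lambda Q\tilde\Delta_\mu$ is bounded by the factor in (2.1) times $\mu^n\langle\mu(x-y)\rangle^{-n-1}$. Also, translation by $y$ has norm $O(\langle y\rangle^{1/2})$ on $Z$. In particular $Q$ maps $B^{s+m}(Z)$ to $B^s(Z)$.

For $\sigma>1$ and $0<\kappa<1$, summation over $R$ gives
$$\|\langle x\rangle^{-\sigma/2}v\|_{L^2L^2}\lesssim\|v\|_{LE},\qquad\|v\|_{LE^*}\lesssim\|\langle x\rangle^{\sigma/2}v\|_{L^2L^2},$$
$$\lambda^{\kappa q}\|\langle x\rangle^{-\kappa/2}v\|_{L^2L^2}^2\lesssim\lambda^q\|v\|_{LE}^2+\|v\|_{L^2L^2}^2 .$$
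For the last inequality, split the sum at $R=\lambda^q$. With the Littlewood–Paley description of polynomially weighted Sobolev spaces, these show that (1.3) implies the estimates of [AAC].

## 3. Proof of Theorem 1

### 3.1 Escape functions

Let $V_t=|\xi|^{-q}H_{a^0(t)}$, where $H_a=\nabla_\xi a\cdot\nabla_x-\nabla_xa\cdot\nabla_\xi$. It induces a bounded, hence complete, vector field on $\mathbb R^n\times S^{n-1}$. Since $\omega_q$ is monotone and integrable, $r\omega_q(r)\to0$ as $r\to\infty$.

**Lemma 4.** *There is a real function $\rho(t,x,\xi)$, homogeneous of degree $0$ in $\xi$, with $V_t\rho\ge1$ and $|\nabla_x\rho|\lesssim1$, such that $\theta=\rho/\langle x\rangle$ and $\partial_t\theta$ satisfy the $S^0$ estimates for $|\xi|\ge1$.*

*Proof.* Fix $t_0$. Put $V=V_{t_0}$, $v=|\xi|^{-q}\nabla_\xi a^0(t_0)$ and $\rho_0=x\cdot v$. Then
$$V\rho_0=|v|^2+O(|x|\omega_q(|x|))\ge c^2/2\qquad\text{for }|x|\ge R_0 .$$

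Let $B$ be a closed ball containing $\{|x|\le R_0\}$. Since $\rho_0$ is bounded over $B$, an excursion that leaves $B$ and returns has bounded duration. It therefore stays in a fixed larger closed ball $B'$. By (N) and compactness, all trajectories starting over $B$ leave $B'$ within a uniform time, and after that they never return to $B$.

Take $0\le\phi\in C_c^\infty$ with $\phi=1$ on $\{|x|\le R_0\}$, and set $\rho_1=-\int_0^\infty\phi(x(s))\,ds$ along the flow of $V$. By the previous paragraph, $\rho_1$ is smooth and bounded. Also $V\rho_1=\phi$. The function $\rho^{t_0}=\rho_0+K\phi(x/L)\rho_1$ then satisfies $V\rho^{t_0}\ge c^2/4$, if first $K$ and then $L$ are chosen large.

As $t\to t_0$, $(V_t-V_{t_0})\rho^{t_0}\to0$ uniformly. For the part containing $\nabla_x\rho^{t_0}$, this holds because that gradient is bounded. The other part is $O(\langle x\rangle\omega_q(|x|))$ and tends to zero locally uniformly. A finite smooth partition of unity in $t$, followed by multiplication by a constant, gives $\rho$. ∎

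We have $V_t\theta=(V_t\rho-\theta V_t\langle x\rangle)/\langle x\rangle\ge1/(2\langle x\rangle)$ when $|\theta|\le\varepsilon_0$, for some $\varepsilon_0>0$. Take an even $\chi\in C_c^\infty(-\varepsilon_0,\varepsilon_0)$, equal to $1$ near $0$ and nonincreasing on $[0,\infty)$. Put
$$\Lambda_R=\int_0^\theta\chi+(1-\chi(\theta))\arctan(\rho/R),\qquad w_R(x)=\frac R{R^2+|x|^2}.$$
As a function of $\theta$ and $\log(\langle x\rangle/R)$, $\Lambda_R$ is bounded with all its derivatives. Hence, for $|\xi|\ge1$ and uniformly in $R$, we have $\Lambda_R,\partial_t\Lambda_R\in S^0$ and $|\nabla_x\Lambda_R|\lesssim\langle x\rangle^{-1}$. Since $-\chi'(\theta)\arctan(\rho/R)\ge0$,
$$V_t\Lambda_R\ge\frac{\chi(\theta)}{2\langle x\rangle}+(1-\chi(\theta))\frac R{R^2+\rho^2}\gtrsim w_R .\tag{3.1}$$

### 3.2 Symbols

Put
$$M=1+\langle\xi\rangle^q/\langle x\rangle,\qquad\kappa=1-\tfrac1{2q},\qquad\kappa'=1-\tfrac1{4q}.$$
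For a weight $W=M\langle\xi\rangle^d$, let $\Sigma(W)$ be the class of symbols $b$ with
$$|\partial_x^\beta\partial_\xi^\alpha b|\le C_{\alpha\beta\varepsilon}W\langle\xi\rangle^{\varepsilon-|\alpha|}\qquad\text{for all }\alpha,\beta\text{ and }\varepsilon>0 .$$
These weights are admissible for the metric $dx^2+\langle\xi\rangle^{-2}d\xi^2$. Write $\mathcal E=\Sigma(M\langle\xi\rangle^{-1})$. Since $M\lesssim\langle\xi\rangle^q$, *every element of $\mathcal E$ is $O(M^\kappa)$.*

**Lemma 5.** *If $b\in S^N$ for some $N$ and $|b|\lesssim W$, then $b\in\Sigma(W)$.*

*Proof.* Rescale $\{|x-x_0|\le1,\ |\xi-\xi_0|\le\langle\xi_0\rangle/2\}$ to unit size. On this set $W$ is comparable to a constant. Interpolation between $C^0$ and $C^K$ bounds the derivatives of order $l$ by $CW(\langle\xi_0\rangle^N/W)^{l/K}$. Take $K$ large. ∎

**Lemma 6.** *If $b\in\Sigma(M)$ is real and $b\ge cM^{\kappa'}$, then $(b^wu,u)\ge-C\|u\|_{L^2}^2$.*

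*Proof.* Since $M/b\lesssim\langle\xi\rangle^{1/4}$, we have $|\partial_x^\beta\partial_\xi^\alpha b|\lesssim b\langle\xi\rangle^{1/3-|\alpha|}$. Let $\mathcal S_j$ be the class defined by
$$|\partial_x^\beta\partial_\xi^\alpha h|\lesssim\sqrt b\,\langle\xi\rangle^{(-j+|\beta|-2|\alpha|)/3}.$$
Then $\sqrt b\in\mathcal S_0$. For $h\in\mathcal S_j$ and $h'\in\mathcal S_l$ we have $h\#h'-hh'\in\sqrt b\,\mathcal S_{j+l+1}$. To see this, expand the Weyl product in the calculus $S_{2/3,1/3}$ until the remainder has sufficiently negative order, and use $b\ge c$.

Suppose $h\in\sqrt b+\mathcal S_1$ is real and $b-h\#h\in\sqrt b\,\mathcal S_j$ with $j\ge1$. This holds for $h=\sqrt b$ and $j=1$. Then $h+(b-h\#h)/(2\sqrt b)$ has the same properties with $j+1$ in place of $j$. After finitely many steps $b-h\#h\in S^0_{2/3,1/3}$, so $b^w-(h^w)^2$ is bounded on $L^2$. ∎

We also use a standard consequence of Taylor's formula. The remainder of order $N$ in a composition or change of quantization obeys the weighted estimates satisfied by the individual terms of order $N$.

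Let $\tilde a=\sum a_\alpha\xi^\alpha$. For $j<q$ we have $\langle\xi\rangle^j\langle x\rangle^{-j/q}\le M^\kappa$. So (D) gives
$$|\operatorname{Im}\tilde a|+\langle\xi\rangle^{-1}|\nabla_x\operatorname{Re}\tilde a|+|\nabla_x\nabla_\xi\operatorname{Re}\tilde a|\lesssim\langle\xi\rangle^q\omega_q(|x|)+M^\kappa\lesssim M,$$
and $|\nabla_x\operatorname{Re}(\tilde a-a^0)|\lesssim\langle\xi\rangle M^\kappa$. By Lemma 5, $\operatorname{Im}\tilde a\in\Sigma(M)$ and $\nabla_x\tilde a\in\Sigma(M\langle\xi\rangle)$. The Weyl symbol $a$ of $\langle D\rangle^sA\langle D\rangle^{-s}$ is therefore
$$a=\tilde a+\tfrac i2\nabla_x\cdot\nabla_\xi\tilde a-is\langle\xi\rangle^{-2}\xi\cdot\nabla_x\tilde a\pmod{\mathcal E}.$$
In particular $a-\tilde a\in\Sigma(M)$. It follows that
$$\begin{gathered}a-a^0\in S^q,\qquad\nabla_xa\in\Sigma(M\langle\xi\rangle),\\ |\operatorname{Im}a|\lesssim\langle\xi\rangle^q\omega_q(|x|)+M^\kappa,\qquad|\nabla_x\operatorname{Re}(a-a^0)|\lesssim\langle\xi\rangle M^\kappa .\end{gathered}\tag{3.2}$$
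By (2.1), it suffices to prove the a priori estimate (1.3) for $s=0$ and $A=a^w$, with $a$ satisfying (3.2).

### 3.3 The energy estimate

Fix an arbitrary sequence of dyadic radii $(R_\lambda)$. All constants below are independent of it. Put $m=\sum_\lambda\lambda^q\varphi_\lambda(\xi)^2w_{R_\lambda}(x)$.

Let $c_1=\omega_q(0)$ and $c_R=R\,\omega_q(R/2)$ for $R\ge2$. Then $\sum c_R<\infty$ and $\sum c_Rw_R\gtrsim\omega_q(|x|)$. Also, for $\langle\xi\rangle\sim\lambda$,
$$1+\lambda^q\sum_{R\le\lambda^q}(R/\lambda^q)^{1-\kappa'}w_R\gtrsim M^{\kappa'} .$$
Let $\psi(\xi)$ be a smooth cutoff, equal to $0$ for $|\xi|\le1$ and to $1$ for $|\xi|\ge2$. Define
$$\Lambda=\psi\Big[K\sum_Rc_R\Lambda_R+\sum_\lambda\varphi_\lambda^2\Big(\Lambda_{R_\lambda}+\sum_{R\le\lambda^q}(R/\lambda^q)^{1-\kappa'}\Lambda_R\Big)\Big].$$
Then $\Lambda,\partial_t\Lambda\in S^0$ and $|\nabla_x\Lambda|\lesssim\langle x\rangle^{-1}$. By (3.1) and the bound $H_{a^0}\varphi_\lambda^2=O(\langle\xi\rangle^q\omega_q)$,
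$$H_{a^0}\Lambda\ge(cK-C)\langle\xi\rangle^q\omega_q(|x|)+c(m+M^{\kappa'})-C_K .$$
By (3.2), $|H_{\operatorname{Re}a-a^0}\Lambda|\le C_KM^\kappa$. Fix $K$ large. Since $\kappa<\kappa'$, we obtain
$$H_{\operatorname{Re}a}\Lambda-2\operatorname{Im}a\ge c(m+M^{\kappa'})-C.\tag{3.3}$$

Let $e=\exp(-\Lambda)$ and $E=e^w+C_0\langle D\rangle^{-p}$. By Gårding's inequality, $(Eu,u)\sim\|u\|_{L^2}^2$ for large $C_0$. Lemma 5 gives $\nabla_xe\in\Sigma(M\langle\xi\rangle^{-q})$. Every second order term in $\bar a\#e$ or $e\#a$ contains an $x$-derivative of $a$ or of $e$, and so lies in $\mathcal E$. Hence $-\partial_tE-i(A^*E-EA)$ has Weyl symbol
$$e\,(H_{\operatorname{Re}a}\Lambda-2\operatorname{Im}a)\pmod{\mathcal E+S^0}.$$
This symbol lies in $\Sigma(M)$ by Lemma 5.

The operator $B=\sum\lambda^q\Delta_\lambda w_{R_\lambda}\Delta_\lambda$ has Weyl symbol $m\in\Sigma(M)$ modulo $\mathcal E$. The remainders are summable because $w_R$ and its derivatives are uniformly $O(\langle x\rangle^{-1})$, and $\varphi_\lambda$ is $O(\lambda^{-(q+\varepsilon)/2})$ in $S^{(q+\varepsilon)/2}$.

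By (3.3), Lemma 6 applies to the real symbol of $C-\partial_tE-i(A^*E-EA)-cB$, for small $c$ and large $C$. So for $u\in W^{1,1}([0,T];H^\infty)$,
$$\frac d{dt}(Eu,u)+c\sum_\lambda\lambda^q\int w_{R_\lambda}|\Delta_\lambda u|^2dx\le C\|u\|_{L^2}^2+2|(Eu,Pu)| .$$
If $Pu=f_1+f_2$, then (2.1) gives
$$\int_0^T|(Eu,Pu)|\,dt\lesssim\|u\|_{L^\infty L^2}\|f_1\|_{L^1L^2}+\|u\|_{B^{q/2}(LE)}\|f_2\|_{B^{-q/2}(LE^*)} .$$
Apply Gronwall's inequality, take the supremum over $(R_\lambda)$, and absorb the norms of $u$. This proves (1.3) for such $u$, on any subinterval.

The backward adjoint problem has Weyl symbol $-\bar a(T-t)$ and escape function $-\rho(T-t)$, so it satisfies the same estimates. The usual duality argument [H, §23.1] now gives solutions for $g\in H^\infty$ and $f\in L^1H^\infty$. Frequency truncation of the data and (1.3) give existence in general. A solution in $C([0,T];H^s)$ with zero data lies in $C^1([0,T];H^{s-p})$, so it vanishes by the estimate at a lower index. ∎

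## 4. Proof of Theorem 2

Clearly 3 implies 1. In §§4–5, $\|\cdot\|$ is the $L^2(\mathbb R)$ norm.

### 4.1 Necessity of (M)

Assume 1. The closed graph theorem and Duhamel's formula give
$$\|u(t)\|\lesssim\|u(0)\|+\int_0^t\|Pu\|\,dt'\qquad(0\le t\le T)\tag{4.1}$$
for smooth $u$ with compact support.

Condition (M) is trivial for bounded $\xi$, so fix a large real $\xi$. Use the coordinate $y=\operatorname{sgn}(\xi^q)Y(x)$. Put $S=\int_0^xk(\cdot,\xi)$, $W=|e^{iS}|$ and
$$K(L)=\sup\{W(y_1)/W(y_0):\ 0\le y_1-y_0\le L\}.$$
The function $K$ is finite, nondecreasing and submultiplicative. Also $K(1)\lesssim1$, because $\operatorname{Im}k=O(1)$. It suffices to prove $K(\delta|\xi|^q)\lesssim1$ for some fixed $\delta>0$.

Let $1\le\ell\le L\le T|\xi|^q$ and $y_0+\ell\le y_1\le y_0+L$. With $0\ne\phi\in C_c^\infty(0,1)$, set
$$u=e^{iS-it\xi^p}\phi\big((y-y_0-p|\xi|^qt)/\ell\big).$$
The leading transport terms cancel, so (1.4) gives $|Pu|\lesssim(1+|\xi|^{q-1}/\ell)W$ on the support of $u$.

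Stop at the time $t_1\le L|\xi|^{-q}$ at which the interval $[y_0,y_0+\ell]$ has moved to $[y_1-\ell,y_1]$. Then
$$\|u(0)\|\lesssim\ell^{1/2}K(\ell)W(y_0),\qquad\|u(t_1)\|\gtrsim\ell^{1/2}W(y_1)/K(\ell),$$
and $W\le K(L)W(y_0)$ on the support up to time $t_1$. So (4.1) yields
$$K(L)\le CK(\ell)^2+CK(\ell)\Big(\frac L{|\xi|^q}+\frac L{|\xi|\ell}\Big)K(L).$$
Apply this successively with $(\ell,L)=(|\xi|^{i/2},|\xi|^{(i+1)/2})$ for $i=0,\dots,2q-2$. Then apply it with $(\ell,L)=(|\xi|^{q-1/2},\delta|\xi|^q)$ and $\delta$ small. At each step $K(\ell)$ is already bounded, and the last term can be absorbed. This proves (M).

### 4.2 The resolvent kernel

Assume (M). Let $z=\tau+i\gamma$ with $\gamma\ge\gamma_0$, where $\gamma_0$ is large. Define
$$I_\nu=\{\tau:\nu^p\le|z|<(2\nu)^p\},\qquad\eta=\gamma\nu^{-q}.$$
Below, $\tau\in I_\nu$, and constants are independent of $\gamma$ and $\nu$.

Let $\zeta_1,\dots,\zeta_p$ be the roots of $\zeta^p=z$, chosen continuously in $z$, and let $\epsilon_l=\operatorname{sgn}\operatorname{Im}\zeta_l$. Since $|\sin p\alpha|\le p|\sin\alpha|$, we have $|\operatorname{Im}\zeta_l|\gtrsim\eta$. Put
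$$e_l(x,y)=\mathbf 1_{\{\epsilon_l(x-y)\ge0\}}\exp\Big(i\int_y^xk(\cdot,\zeta_l)\Big).$$
We claim that
$$|e_l(x,y)|\lesssim\exp(-c|\operatorname{Im}\zeta_l||x-y|).\tag{4.2}$$
If $|\operatorname{Im}\zeta_l|\ge\delta|\zeta_l|$, with $\delta$ small and fixed, this follows from $k=Y'\zeta+O(1)$. Otherwise put $\xi=\operatorname{Re}\zeta_l$. Then $\epsilon_l=\operatorname{sgn}\xi^q$, because $\operatorname{Im}\zeta_l^p>0$. Moreover
$$k(\cdot,\zeta_l)=k(\cdot,\xi)+i\operatorname{Im}\zeta_l\,\big(Y'+O(\nu^{-2})\big).$$
Applying (M) on consecutive intervals gives $\operatorname{Im}\int_y^xk(\cdot,\xi)\ge-C(1+\nu^{-q}|x-y|)$. This proves (4.2) when $\gamma_0$ is large.

Off the diagonal, $D_x^je_l=m_j(x,\zeta_l)e_l$, where $m_j=(D+k)^j1=(Y'\zeta)^j(1+O(1/\zeta))$. Define $c_l(y)$ by
$$\sum_lc_l(y)\,m_j(y,\zeta_l)=i\,\delta_{jq}/a_p(y)\qquad(0\le j\le q).$$
After row $j$ is divided by $(Y'\zeta_1)^j$, the matrix is a polynomial in $1/\zeta_1$. Its constant term is the Vandermonde matrix of the $p$-th roots of unity. Hence
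$$c_l(y)=\zeta_1^{-q}\sum_{i\ge0}c_{l,i}(y)\zeta_1^{-i},\qquad|c_{l,i}|\le C^{i+1}.\tag{4.3}$$
Let $G$ and $F$ be the operators with kernels
$$G=\sum_l\epsilon_le_l(x,y)c_l(y),\qquad F=\sum_l\epsilon_lr(x,\zeta_l)e_l(x,y)c_l(y).$$
The equations defining $c_l$ are the jump conditions at $x=y$ that give $(A-z)G=I+F$.

The kernels of $F$ and of $\nu^{-j}D^jG$, $0\le j\le q$, are
$$O\big(\nu^{-q}e^{-c\eta|x-y|}\big).\tag{4.4}$$
This majorant has integral $O(1/\gamma)$, even after multiplication by $e^{c\eta|x-y|/2}$. A Neumann series therefore gives $(I+F)^{-1}=I+F'$, where $F'$ satisfies (4.4) with a smaller $c$. So $\mathcal R(z)=G(I+F')$ is a right inverse of $A-z:H^p\to L^2$, and $\nu^{-j}D^j\mathcal R$ satisfies (4.4) as well.

By ellipticity with a parameter, $J=A-i\gamma_0$ is invertible, and $J^{-1}\in\operatorname{Op}S^{-p}$ by Beals' theorem [B]. Since $\mathcal R(z)$ is uniformly bounded, the resolvent set of $A$ is both open and closed in $\{\gamma\ge\gamma_0\}$. Thus $\mathcal R(z)=(A-z)^{-1}$ throughout this half-plane.

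### 4.3 Orthogonality in the spectral parameter

**Lemma 7.** *For every $x$ and $l$,*
$$\int_{I_\nu}\Big|\int e_l(x,y)g(y)\,dy\Big|^2d\tau\lesssim\nu^q\int e^{-c\eta|x-y|}|g(y)|^2dy .$$
*The same holds with $e_l(y,x)$ in place of $e_l(x,y)$.*

*Proof.* We treat $e_l(x,y)$ with $\epsilon_l=1$; the other cases are symmetric. Consider each sign of $\tau$ separately. If $|\operatorname{Im}\zeta_l|\gtrsim\nu$ on the set considered, the claim follows from (4.2) and Cauchy–Schwarz.

In the remaining case $\gamma\ll\nu^p$, and
$$\tau=\xi^p,\qquad\zeta_l=\xi(1+i\gamma\xi^{-p})^{1/p},$$
where $\xi$ is real, has a fixed sign, and $|\xi|\sim\nu$. Here $|d\tau|\sim\nu^q|d\xi|$. Let $\psi(\xi/\nu)$ be a smooth cutoff to a slightly larger range of the same kind. For an interval $Q=[x-\ell,x]$ put
$$T_Qg(\xi)=\psi(\xi/\nu)\int_Qe_l(x,y)g(y)\,dy .$$
Let $N(\ell)$ be the supremum over $x$ of the norm of $T_Q:L^2(Q)\to L^2(d\xi)$. We show that $N(1/\eta)\lesssim1$.

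Write $e_l=e^{i\xi(Y(x)-Y(y))}b(x,y,\xi)$. By (4.2), $|b|\lesssim1$. For $i\ge1$,
$$\partial_\xi^i\big(k(\cdot,\zeta_l)-Y'\xi\big)=O\big((\eta+\nu^{-1})\nu^{-i}\big).$$
Consequently, for $y\in Q$ and $\ell\le1/\eta$,
$$|\partial_\xi^ib|\lesssim(\nu^{-1}+\ell\nu^{-2})^i.\tag{4.5}$$

Suppose first that $\ell\le\nu$. Expand $\psi b$ in a Fourier series in $\xi/\nu$. By (4.5), the coefficients are functions of $y$ with summable sup norms. Plancherel's theorem in the variable $Y(y)$ gives $N(\ell)\lesssim1$.

Suppose next that $\nu<\ell\le1/\eta$. Split $Q$ into $\nu$ equal intervals $Q_i$, with right endpoints $x_i$. Then
$$T_Q(\mathbf 1_{Q_i}g)=e_l(x,x_i)\,T_{Q_i}g,\qquad|e_l(x,x_i)|\lesssim1 .\tag{4.6}$$
So pairs of equal or adjacent intervals contribute $O(N(\ell/\nu)^2\|g\|^2)$ to $\|T_Qg\|^2$. For the other pairs, $|y-y'|\ge\ell/\nu$. By (4.5), each integration by parts in $\xi$ then gains a factor $\nu^{-1}$ in the kernel of $T_Q^*T_Q$. Since $\ell\le\nu^q$, these pairs contribute $O(\|g\|^2)$. Hence
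$$N(\ell)\lesssim N(\ell/\nu)+1 .$$
Starting from $\ell=1/\eta\le\nu^q$, at most $q$ such steps reach the first case. So $N(1/\eta)\lesssim1$.

Finally, split $(-\infty,x]$ into intervals of length $1/\eta$ and factor as in (4.6). By (4.2), the factor for the $i$-th interval is $O(e^{-ci})$. Minkowski's inequality and Cauchy–Schwarz finish the proof. ∎

The functions $m_j$ and $r$ are Laurent polynomials in $\zeta$ with bounded coefficients. Together with (4.3), this lets us apply Lemma 7 term by term. We obtain
$$\int_{I_\nu}|\mathcal Kg(x)|^2d\tau\lesssim\nu^{-q}\int e^{-c\eta|x-y|}|g(y)|^2dy\tag{4.7}$$
for $\mathcal K=F$, $\nu^{-j}D^jG$ and $\nu^{-j}(D^jG)^*$, where $0\le j\le q$. Now
$$D^j\mathcal R=D^jG-(D^j\mathcal R)F,\qquad(D^j\mathcal R)^*=(I+F'^*)(D^jG)^* .$$
By (4.4) and Minkowski's inequality, *(4.7) also holds for $\nu^{-j}D^j\mathcal R$ and its adjoint*, with a smaller $c$.

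### 4.4 Well-posedness

We use the theorem of Gomilko [G] and Shi–Feng [SF]. Let $B$ be a closed, densely defined operator on a Hilbert space, with spectrum in the closed left half-plane. Suppose that for all $g$
$$\sup_{\delta>0}\ \delta\int_{\mathbb R}\big(\|(\delta+i\tau-B)^{-1}g\|^2+\|(\delta+i\tau-B^*)^{-1}g\|^2\big)d\tau\le C\|g\|^2 .$$
Then $B$ generates a bounded $C_0$-semigroup.

Integrating (4.7) in $x$ gives $\gamma\int_{I_\nu}\|\mathcal Rg\|^2d\tau\lesssim\|g\|^2$. To sum over $\nu$, write $g=g'+g''$ with $g'=\sum_{\mu\le\nu}\Delta_\mu g$, and use
$$\mathcal Rg'=z^{-1}(\mathcal RAg'-g'),\qquad\mathcal Rg''=J^{-1}g''+(z-i\gamma_0)\mathcal RJ^{-1}g'' .$$
Since $|I_\nu|\lesssim\nu^p$ and $\gamma\lesssim\nu^p$, this gives
$$\gamma\int_{I_\nu}\|\mathcal Rg\|^2d\tau\lesssim\gamma\nu^{-p}\|g\|^2+\nu^{-2p}\|g'\|_{H^p}^2+\nu^{2p}\|g''\|_{H^{-p}}^2 .$$
The sum of the right side over dyadic $\nu$ with $(2\nu)^p>\gamma$ is $O(\|g\|^2)$. The same argument applies to $\mathcal R^*$.

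The theorem, applied to $B=-iA-\gamma_0$, shows that $-iA$ generates a semigroup $U(t)$ with $\|U(t)\|\lesssim e^{\gamma_0t}$. It commutes with $J$, so it acts on every $H^s$. This gives existence and uniqueness in $H^s$.

### 4.5 Smoothing

Fix $\gamma=\gamma_0+1$. We have $\int_0^\infty e^{itz}U(t)\,dt=-i\mathcal R(z)$. For $\lambda\ge2$, write $\Delta_\lambda=\lambda^{-q}Q_\lambda D^q$, where the convolution kernels of the $Q_\lambda$ are bounded in $L^1$. Then (4.7), with $j=0$ and $j=q$, gives for every $x$ and $\lambda$
$$\int_{\mathbb R}\big(|\Delta_\lambda\mathcal Rg(x)|^2+|\mathcal R^*\Delta_\lambda g(x)|^2\big)d\tau\lesssim\sum_\nu\nu^{-q}\min(1,\nu/\lambda)^{2q}\|g\|^2\lesssim\lambda^{-q}\|g\|^2 .$$
Also, by (4.4), the kernel of $\Delta_\lambda\mathcal R$ is $O(\lambda^{-q})$ uniformly in $\tau$.

Let $\mathcal Df=\int_0^tU(t-t')f(t')\,dt'$. Plancherel's theorem in $t$ now gives
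$$\|\Delta_\lambda Ug\|_{L^\infty_xL^2_t}\lesssim\lambda^{-q/2}\|g\|,\qquad\|\Delta_\lambda\mathcal Df\|_{L^\infty_tL^2_x}\lesssim\lambda^{-q/2}\|f\|_{L^1_xL^2_t},$$
$$\|\Delta_\lambda\mathcal Df\|_{L^\infty_xL^2_t}\lesssim\lambda^{-q}\|f\|_{L^1_xL^2_t}.$$
The second bound is dual to the bound for $U^*\Delta_\lambda$. The third uses the kernel bound and Minkowski's inequality.

Each of these has the form $\|\Delta_\lambda\mathcal Tf\|_{Z'}\lesssim\lambda^{-d}\|f\|_Z$, where $\mathcal T$ commutes with $J$. Writing $\mathcal T=J^{-N}\mathcal TJ^N$ and using (2.1), we get
$$\|\Delta_\lambda\mathcal T\Delta_\mu f\|_{Z'}\lesssim\lambda^{-d}(\mu/\lambda)^{Np}\|\Delta_\mu f\|_Z\qquad\text{for every }N\in\mathbb Z .$$
By Schur's test, $\mathcal T$ maps $B^s(Z)$ to $B^{s+d}(Z')$ for all $s$. This proves (1.5) for $g$ and $f_2$. The term $f_1$ follows from the homogeneous estimate by Minkowski's inequality, and continuity in time follows by frequency truncation. So 2 implies 3.

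### 4.6 Both time directions

The map $u\mapsto\overline{u(-t,-x)}$ turns the backward problem into the forward problem with coefficients $\overline{a_j(-x)}$. It replaces $k_j(x)$ by $\overline{k_j(-x)}$. So well-posedness in both directions is equivalent to
$$\Big|\sum_{j=0}^{p-2}\xi^{-j}\int_x^y\operatorname{Im}k_j\Big|\le C\qquad\text{whenever }|\xi|^q\ge\max(1,|x-y|).$$
This is equivalent to (1.6), by rescaling and the equivalence of norms on polynomials of degree at most $p-2$. ∎

## 5. Proof of Theorem 3

**(a)** Let $b$ be an even mollification of $\omega(|x|+1)$ at scale $1$, so that $\omega(|x|+2)\le b\le\omega(|x|)$. For $A=D^p+ibD^j$ we have $k_{q-j}=-ib/p$. By the assumption on $\omega$, $R^{-(q-j)/q}\int_0^Rb$ is unbounded. So (1.6) fails. By §4.6, the forward problem is ill-posed for one of the operators $D^p\pm ibD^j$.

**(b)** Put $m=j+1$. It suffices to prove the following claim.

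*For all $N\ge2$ and $\delta>0$ there exist $t_1\le\delta$, a real $b\in C([0,t_1];C_c^\infty)$ with $\|b(t)\|_{C^N}\le1/N$ and $|\partial_xb|\le\omega(|x|)$, and a nonzero Lipschitz function $u:[0,t_1]\to\mathscr S$, such that*
$$\|u(t_1)\|\ge N\Big(\|u(0)\|+\int_0^{t_1}\|Pu\|\,dt\Big).$$

Given the claim, translate these coefficients into disjoint time intervals accumulating at $T$, and extend each one continuously to zero by a time cutoff. Their sum lies in $C([0,T];\mathcal B^\infty)$, and (1.3) cannot hold with a uniform constant.

Each construction below drags a wave packet from a large frequency $\lambda$, no longer dyadic, to a fixed fraction of it. The mechanisms are known in physics as autoresonance and ladder climbing. Constants may depend on $N$ and $\delta$, but not on $\lambda$. Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$.

In the first two cases put $y=x-X(t)$, $v=\phi(y/\ell(t))$ and $u=e^{i\vartheta(t)+i\xi(t)y}v$, where
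$$X'=p\xi^q,\quad X(0)=0,\qquad\xi'=-\beta\xi^m,\quad\xi(0)=\lambda,\qquad\ell=\ell_0(\lambda/\xi)^m .$$
Then $\|u(t)\|=(\lambda/\xi)^{m/2}\|u(0)\|$. Wherever $b=\beta(t)y+\beta_2(t)y^2$, direct computation gives
$$\begin{aligned}e^{-i\vartheta-i\xi y}Pu={}&(\vartheta'-q\xi^p+\beta_2\xi^my^2)v+\sum_{i\ge2}\Big[\tbinom pi\xi^{p-i}+\tbinom mi\beta y\,\xi^{m-i}\Big]D^iv\\&+\beta_2y^2\sum_{i\ge1}\tbinom mi\xi^{m-i}D^iv .\end{aligned}\tag{5.1}$$

**Case 1: $j=q$.** Take $0\ne\phi\in C_c^\infty(-1,1)$, $\ell_0=1$, $\beta_2=0$, $\vartheta'=q\xi^p$ and $L=4N^2$. Set
$$b=\beta y\,\chi(y/L),\qquad\beta=\beta_0(X(t)),\qquad\beta_0(X)=\varepsilon\int_0^1\omega(X+2L+r)\,dr .$$
For small $\varepsilon$, $b$ satisfies the required bounds. We have $\ell=\exp\int_0^X\beta_0$. Since $\omega\notin L^1$, $\ell$ reaches $L$ at a value of $X$ independent of $\lambda$, hence at a time $t_1=O(\lambda^{-q})$. At that time $\|u(t_1)\|=2N\|u(0)\|$. By (5.1), $\|Pu\|=O(\lambda^{q-1})$. The claim follows for large $\lambda$.

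When $j<q$, the assumption on $\omega$ shows that $\lambda^j\omega(C\lambda^q)$ is unbounded over the integers $\lambda$, for every fixed $C$. So it suffices to arrange the following as $\lambda\to\infty$:

* $b$ is supported in $|x|\lesssim\lambda^q$, $|\partial_xb|\lesssim\lambda^{-j}$, and $b\to0$ in $\mathcal B^\infty$;
* $\|u(t_1)\|\ge2N\|u(0)\|$ and $\sup_t\|Pu\|=o(\|u(0)\|)$.

**Case 2: $j<q$ and $p\le4$.** Take $t_1=\delta$ and $\xi=\lambda e^{-Kt}$, so that $\beta=K\xi^{-j}$. Choose $K$ with $e^{K\delta}\ge2N$. Let
$$\phi(y)=e^{-y^2/2},\quad\ell_0=\lambda^{1/2},\quad\beta_2=\tbinom p2\xi^{p-2-m}\ell^{-4},\quad b=(\beta y+\beta_2y^2)\chi(\lambda^{-3/4}y).$$
Then
$$|\partial_x^ib|\lesssim\lambda^{-j+3(1-i)/4}\qquad(i\ge0).\tag{5.2}$$
Since $(D^2+\ell^{-4}y^2)v=\ell^{-2}v$, we can choose $\vartheta$ so that the first term of (5.1) cancels $\binom p2\xi^{p-2}D^2v$. The other terms have relative size $O(\lambda^{p-3}\ell^{-3}+\lambda^{-1}\ell^{-1})=O(\lambda^{-1/2})$. The cutoff contributes an exponentially small error. All the requirements are met.

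**Case 3: $j<q$ and $p\ge5$.** We lower the frequency through the integers from $\lambda$ to $\lfloor\lambda/2N\rfloor$, in steps $\nu\to\nu-1$ of duration $\delta/\lambda$. Put
$$E_\nu=e^{i(\nu x-\nu^pt)},\qquad\ell=\lambda^{p-3/2},\qquad v=\phi((x-X)/\ell).$$
Here $0\ne\phi\in C_c^\infty(-1,1)$, $X$ is continuous, $X(0)=0$, and $X'=p\nu^q$ during the step.

During the step, let $\Theta(t)$ increase smoothly from $0$ to $\pi/2$. Take it constant near the endpoints, with $\Theta'=O(\lambda)$ and $\Theta''=O(\lambda^2)$. Set
$$b=2\Theta'\,(\nu(\nu-1))^{-m/2}\operatorname{Re}(E_\nu\overline{E_{\nu-1}})\,\chi((x-X)/\ell),$$
$$u_0=(-i)^{\lambda-\nu}\lambda^{m/2}\big(\nu^{-m/2}\cos\Theta\,E_\nu-i(\nu-1)^{-m/2}\sin\Theta\,E_{\nu-1}\big)v .$$
Both are continuous across the steps. The function $b$ and all its $x$-derivatives are $O(\lambda^{-j})$. The norm of $u_0$ grows in total by a factor of at least $(2N)^{m/2}\ge2N$.

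In $Pu_0$, the terms in which $v$ is differentiated have total relative size $O(\lambda^{p-2}/\ell)=O(\lambda^{-1/2})$. The multiples of $E_\nu v$ and $E_{\nu-1}v$ cancel exactly. What remains is $\sum_\pm h_\pm(t)F_\pm v$, where
$$F_+=E_\nu^2\overline{E_{\nu-1}},\qquad F_-=E_{\nu-1}^2\overline{E_\nu}.$$
Here $h_\pm=O(\lambda)$, $h_\pm'=O(\lambda^2)$, and $h_\pm$ vanishes near the endpoints of the step.

We have $(D_t+D^p)F_\pm=d_\pm F_\pm$, where $d_\pm\sim\lambda^{p-2}$ are second differences of $\nu^p$. So $u=u_0-\sum_\pm d_\pm^{-1}h_\pm F_\pm v$ satisfies
$$\|Pu\|\lesssim(\lambda^{-1/2}+\lambda^{4-p})\|u(0)\|,$$
and it agrees with $u_0$ at the endpoints of each step. This proves the claim. ∎

**Remark (the case $\beta=1$ in [AAC]).** Take $p=4$ and $j=2$ in Case 2, with each $\lambda$ large. By (5.2), the glued coefficient $a_3=b$ satisfies $|\partial_x^ib|\lesssim\langle x\rangle^{-2/3}$ for $2\le i\le5$. So it meets the hypotheses of [AAC] if $\beta=1$ is omitted.

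Multiply the packet $u$ by a cutoff that rises from $0$ to $1$ in time $1/K$. This gives a solution with zero data, forcing of size $O((K\ell_0)^{1/2})$ in $L^2L^2$, and final norm comparable to $e^{3K\delta/2}\ell_0^{1/2}$. Up to that time the coefficient has compact support, so this solution is unique by Theorem 1. As $K$ can be taken arbitrarily large, the bound for (1.2) fails. A hypothesis on the first derivative is therefore needed.
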